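\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bXi}{\mathbf{\Xi}}

\begin{document}
\title{Optimal unitary squeezing for finite dimensional quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruzzi's squeezing operator for an $N$ dimensional system is only approximately unitary, acts on
a numerically chosen number of discrete oscillator states, and rests on two conjectures. Here we
give an exactly unitary operator and determine the limits that every unitary must obey. For a
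squeezing factor $\xi\neq1$ and $\mu=\min(\xi,1/\xi)$, the number of oscillator levels that can be
squeezed has a sharp threshold at $\pi\mu^2N/4$. Below it we find the exact exponential rate of the
least possible error, and our operator attains that error up to a factor tending to $\sqrt2$. Above
it every unitary fails. Mehta's completeness conjecture is proved in all dimensions and for all
widths, and the squeezing conjecture is proved up to the threshold, apart from a lower order margin.
Finally, the largest subspace on which a unitary can rescale the dispersion by $\xi^2$, up to a
vanishing relative error, has dimension $\mu N$ to leading order. A fixed number of Fourier
transforms and diagonal phases comes arbitrarily close to this fraction.
\end{abstract}

\section{Introduction}

On the real line, squeezing is a change of scale. It is unitary, it preserves the shape of a wave
function, and it multiplies the dispersion of every state by the same factor. A finite grid admits no
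change of scale, and these three properties cannot all survive on it. If one insists on unitarity, as
one must for a physical operation, two questions arise: on how large a part of the state space can
the other properties be kept, and how accurately?

Ruzzi \cite{ruzzi} approached the problem through discrete oscillator states $|n;\xi\rangle$, a family
of width $\xi$ \cite{ruzzitheta} which extends Mehta's eigenvectors of the discrete Fourier transform
(DFT) \cite{mehta}; see also \cite{mrg}. His operator sends $|n;1\rangle$ to $|n;\xi\rangle$ for the
lower values of $n$. As these states are not orthogonal, the operator is only approximately unitary,
and the number of usable levels has to be read from a computed overlap matrix. The completeness of
the states is assumed (Mehta's conjecture), and so is the fact that their superpositions are squeezed
as well (the squeezing conjecture).

A good deal is now known about nearby questions. Exactly unitary scaling matrices have been built
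from discrete position and momentum operators \cite{koc,macridin23}, and there are orthonormal
eigenbases of the DFT that converge to the Hermite functions at each fixed order \cite{kk}. Somma
\cite{somma} proved that an $N$ point grid reproduces the lowest $cN$ oscillator levels with
exponentially small error, for a sufficiently small constant $c$. This analysis was extended to
Gaussian gates in \cite{iyer} and, with squeezing included, in \cite{prakash}. Lu, Bakalov and Liu
\cite{lu} study a squeezing circuit made of four quadratic phases, with a numerically fitted error,
and Cotfas, Ma and Zhang \cite{cotfas} give explicit exponential bounds for the discretization of
Gaussian states. A semiclassical argument suggests that the grid is adequate as long as it contains
the classical turning points \cite{macridin18}. For squeezing operators, all this amounts to
sufficient conditions. To our knowledge, the exact number of levels and the exact error rate have
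not been determined, and no bound valid for all unitaries has been given.

The aim of this article is to supply these. Write $\mu=\min(\xi,1/\xi)$ and
\begin{equation}\label{Mc}
M_c=\frac{\pi}{4}\mu^2N,\qquad
\Phi_M=M(\sinh2\theta-2\theta)\quad\text{with}\quad\cosh^2\theta=\frac{M_c}{M},\ \theta>0\quad(M<M_c).
\end{equation}
We show that, for fixed $\xi\ne1$ and $M$ a fixed fraction of $M_c$, the least error with which a
unitary can squeeze the first $M$ levels is $e^{-\Phi_M}$ up to powers of $N$. One operator,
independent of $M$, is essentially optimal for all these $M$ at once. Past $M_c$, no unitary has a
vanishing mean error. If one does not insist on oscillator levels, the squeezable fraction of the
space rises from $\pi\mu^2/4$ to $\mu$, and no further.

Section 2 collects what is needed from the continuum, proves completeness of the discrete states and
estimates their overlaps. Section 3 defines the operator and proves its optimality. Section 4 deals
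with the dispersion of general states, and section 5 contains final remarks. The longer estimates are
left to three appendices.

\section{Oscillator states in the continuum and in the discrete}

Throughout, $\|\cdot\|$ is the vector or operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.
The letters $C,c$ denote positive constants independent of $N$, which may change from line to line.

\subsection{Oscillator states and their tails in the continuum}

Let $h_n$ be the normalized Hermite functions, $\cH_M$ the span of $h_0,\dots,h_{M-1}$, and $P_M$ the
projector on $\cH_M$. With $\hat f(p)=(2\pi)^{-1/2}\int e^{-ipx}f(x)\,dx$ one has
$\hat h_n=(-i)^nh_n$. Squeezing, and displacement by $z=(q,p)$, are given by
\[
S_\xi f(x)=\xi^{-1/2}f(x/\xi),\qquad D(z)f(x)=e^{ip(x-q/2)}f(x-q).
\]
They satisfy $\widehat{S_\xi f}=S_{1/\xi}\hat f$ and $S_\xi^\dagger D(q,p)S_\xi=D(q/\xi,p\xi)$. For these
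and other standard facts on Gaussian unitaries we refer to \cite{folland}.

For any $\theta>0$ put $s=e^{-2\theta}$ and $\tau=\tanh\theta$. Then
\[
\sum_n s^nh_n(x)^2=\frac{e^{-\tau x^2}}{\sqrt{\pi(1-s^2)}},\qquad
\sum_{m,n}s^{m+n}|\langle h_m|D(z)h_n\rangle|^2=\frac{e^{-\tau|z|^2/2}}{1-s^2}.
\]
The first identity is Mehler's formula. The second is the overlap of the operator
$\sum s^n|h_n\rangle\langle h_n|$, whose Wigner function is $e^{-\tau|z|^2}/[\pi(1+s)]$, with its
displaced copy. We keep only the indices below $M$, for which $s^n\ge s^{M-1}$, and use
$s^{-2}-1\ge4\theta$. This gives
\begin{align}
|f(x)|^2&\le(4\pi\theta)^{-1/2}\,e^{2M\theta-\tau x^2}\qquad(f\in\cH_M,\ \|f\|=1),\label{tail}\\
\|P_MD(z)P_M\|_2&\le(4\theta)^{-1/2}\,e^{2M\theta-\tau|z|^2/4}.\label{disp}
\end{align}
Both express the fact that $\cH_M$ occupies the phase space disc of radius $\sqrt{2M}$.

\subsection{Discrete oscillator states}

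\subsubsection{Preliminaries}

Let $\{|u_j\rangle\}$, $-N/2<j\le N/2$, be an orthonormal basis, with $N\ge2$, and let $[k]$ be the label
congruent to the integer $k$ modulo $N$. The coordinate operator and the DFT are
\[
\bQ|u_j\rangle=j|u_j\rangle,\qquad \bF|u_k\rangle=N^{-1/2}\sum_je^{-2\pi ijk/N}|u_j\rangle .
\]
The dispersion $\sigma(\psi)=\langle\bQ^2\rangle-\langle\bQ\rangle^2$ is always computed after
normalizing $\psi$. We set $\epsilon=\sqrt{2\pi/N}$, $L=N\epsilon=\sqrt{2\pi N}$ and $\bX=\epsilon\bQ$.
A Schwartz function is carried to the grid by
\[
\Pi f=\sqrt\epsilon\sum_{k\in\mathbb Z}f(k\epsilon)\,|u_{[k]}\rangle ,
\]
and Poisson summation gives the exact relation $\bF\Pi f=\Pi\hat f$. The discrete oscillator states
$|n;\xi\rangle$ of \cite{ruzzi} are the vectors $\Pi S_\xi h_n$, normalized. Therefore
\begin{equation}\label{fourier}
\bF|n;\xi\rangle=(-i)^n|n;1/\xi\rangle .
\end{equation}

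\subsubsection{Completeness}

Mehta's conjecture is the case $\xi=1$ of the following statement. The proof uses the classical
constraint on the zeros of a theta function, which has been applied to finite quantum systems in
\cite{leboeuf} and to finite Gabor frames in \cite{abreu}.

\begin{theorem}\label{complete}
Let $\xi>0$. For odd $N$, the vectors $\Pi S_\xi h_n$ with $n=0,\dots,N-1$ form a basis. For even $N$,
those with $n=0,\dots,N-2$ and $n=N$ form a basis.
\end{theorem}

\begin{proof}
Given a vector $\psi$, put $c_k=\langle\psi|u_{[k]}\rangle$ and $\rho=\xi^{-2}$, and consider the entire function
\[
\Theta(w)=\sum_{k\in\mathbb Z}c_k\,e^{-\pi\rho k^2/N+2\pi ikw}.
\]
It vanishes identically only if $\psi=0$. The number $\langle\psi|\Pi S_\xi h_n\rangle$ is a nonzero
multiple of $\sum_kc_ke^{-\pi\rho k^2/N}H_n(\epsilon k/\xi)$, and the Hermite polynomial $H_n$ has degree
exactly $n$. So $\psi$ is orthogonal to the vectors with $n<K$ if and only if $\Theta$ vanishes at $0$ to
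order at least $K$.

Since $c_{k+N}=c_k$, we have $\Theta(w+1)=\Theta(w)$ and $\Theta(w+i\rho)=e^{N(\pi\rho-2\pi iw)}\Theta(w)$.
The odd Jacobi function $\vartheta_1(w)=\vartheta_1(w,i\rho)$ has simple zeros on $\mathbb Z+i\rho\mathbb Z$
and no others. It obeys $\vartheta_1(w+1)=-\vartheta_1(w)$ and
$\vartheta_1(w+i\rho)=-e^{\pi\rho-2\pi iw}\vartheta_1(w)$. Hence $\phi=\Theta/\vartheta_1^N$ satisfies
\[
\phi(w+1)=\phi(w+i\rho)=(-1)^N\phi(w).
\]

Let $N$ be odd and let $\psi$ be orthogonal to the first $N$ vectors. Then $\phi$ is entire and bounded,
hence constant. The change of sign forces $\phi=0$, so $\psi=0$.

Let $N$ be even and let $\psi\ne0$ be orthogonal to the first $N-1$ vectors. Then $\phi$ is an elliptic
function with at most one simple pole per cell. Its residues sum to zero, so it has no pole and is a
nonzero constant. Thus $\Theta$ vanishes to order exactly $N$, and $\psi$ is not orthogonal to the vector
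with $n=N$.
\end{proof}

In the even case $\vartheta_1^N$ is an even function, so this last $\psi$ is orthogonal to all the states
of odd index. Neither $n=N-1$ nor the replacement $n=N+3$ suggested in \cite{ruzzi} can then complete
the set. From now on, sums over all levels run over the indices of Theorem~\ref{complete}.

\subsubsection{The overlap matrix}

For $M<N$ let $\Gamma(\xi)$ be the matrix $\langle\Pi S_\xi h_m|\Pi S_\xi h_n\rangle$, $m,n<M$, regarded
as an operator on $\cH_M$. By Poisson summation,
\[
\langle\Pi f|\Pi g\rangle=\epsilon\sum_{a,k}\overline{f(k\epsilon)}\,g(k\epsilon-aL)
=\sum_{a,b}\int\overline{f(x)}\,e^{ibLx}g(x-aL)\,dx ,
\]
a form of Janssen's representation \cite{janssen}. As $L^2=2\pi N$, it follows that
\begin{equation}\label{lattice}
\Gamma(\xi)=\sum_{a,b\in\mathbb Z}(-1)^{Nab}P_MD(z_{ab})P_M,\qquad z_{ab}=L\,(a/\xi,\,b\xi).
\end{equation}
The term $a=b=0$ is the identity. The shortest nonzero $z_{ab}$ has length $\mu L=2\sqrt{2M_c}$, so the
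disc occupied by $\cH_M$ first touches one of its translates at $M=M_c$.

The exponent defined in (\ref{Mc}) equals $\max_\theta(2M_c\tanh\theta-2M\theta)$, and the maximum is
attained at the $\theta$ of (\ref{Mc}). There $\tau^2=1-M/M_c$ and $d\Phi_M/dM=-2\theta$. Using
$\theta\ge\tau$, and integrating from $M$ to $M_c$ for the lower bound, we find
\begin{equation}\label{Phi}
\tfrac43M_c\tau^3\le\Phi_M\le2M_c\tau^3 .
\end{equation}

\begin{lemma}\label{gram}
Let $1\le M<M_c$ and suppose that $\delta=3N^{1/6}e^{-\Phi_M}\le1/10$. Then
$\|\Gamma(\zeta)-1\|_2\le\delta$ for every width $\zeta\in[\mu,1/\mu]$.
\end{lemma}

\begin{proof}
Here $\Phi_M>2$, so (\ref{Phi}) gives $\theta\ge\tau\ge M_c^{-1/3}\ge N^{-1/3}$. Also
$q=e^{-2M_c\tau}<e^{-2}$, whence $\sum_{(a,b)\ne0}q^{a^2+b^2}\le(1+2.01q)^2-1\le5q$. For all the widths
considered, $|z_{ab}|^2\ge8M_c(a^2+b^2)$. Inserting (\ref{disp}) in (\ref{lattice}), we obtain
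$\|\Gamma-1\|_2\le\frac12N^{1/6}e^{2M\theta}\cdot5q\le\delta$.
\end{proof}

\section{A unitary squeezing operator for finite dimensional systems}

\subsection{Definition}

By Theorem \ref{complete}, the Gram--Schmidt process applied to the states $|n;\xi\rangle$ in order of
increasing $n$ produces an orthonormal basis $|e_n(\xi)\rangle$ of the whole space. We define
\begin{equation}\label{Xi}
\bXi(\xi)=\sum_n|e_n(\xi)\rangle\langle e_n(1)| .
\end{equation}
This operator is exactly unitary for every $N$ and every $\xi>0$. It is smooth in $\xi$ and involves no
cutoff. It maps $|0;1\rangle$ exactly to $|0;\xi\rangle$, and the span $\mathcal V_M$ of the first $M$
states of unit width exactly onto the span of the first $M$ states of width $\xi$. Relation
(\ref{fourier}) passes to the $|e_n(\xi)\rangle$, so that, just as in the continuum,
\begin{equation}\label{cov}
\bF\,\bXi(\xi)\,\bF^\dagger=\bXi(1/\xi).
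\end{equation}

Orthogonalization is not in itself a new idea. It is used for discrete fractional Fourier transforms
\cite{pei}, and it was tried in \cite{ruzzi}, where it was discarded because the dispersions of the new
states were not all increasing in $\xi$. That requirement, however, cannot be met. For any orthonormal
basis of zero mean states the dispersions add up to $\tr\bQ^2$, which does not depend on $\xi$. The
appropriate test is a comparison with the best that a unitary can do. We therefore introduce
\[
\cE_M(\bU)=\Big(\sum_{n<M}\big\|\bU|n;1\rangle-|n;\xi\rangle\big\|^2\Big)^{1/2},\qquad
\cE_M^*=\min_{\bU\ \text{unitary}}\cE_M(\bU).
\]
The minimizing $\bU$ is free to depend on $M$. Note that $\cE_M(\bU)$ bounds the error on every
superposition $\sum_{n<M}\varphi_n|n;1\rangle$ with $\sum|\varphi_n|^2=1$, and exceeds the worst such error
by a factor of at most $\sqrt M$.

\subsection{Below the threshold: the least possible error}

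\begin{theorem}\label{below}
Let $1\le M<M_c$ and $\delta=3N^{1/6}e^{-\Phi_M}\le1/10$. Then
\begin{equation}\label{upper}
\cE_M(\bXi(\xi))\le6N^{1/6}e^{-\Phi_M}\qquad\text{and}\qquad
\cE_M(\bXi(\xi))\le\frac{\sqrt2}{1-2\delta}\,\cE_M^* .
\end{equation}
If $\xi\ne1$ is fixed and $M/N\to\nu$ with $0<\nu<\pi\mu^2/4$, then for large $N$
\begin{equation}\label{lower}
\cE_M^*\ge c\,N^{-1/2}e^{-\Phi_M}.
\end{equation}
\end{theorem}

\begin{proof}
Let $A_\xi$ be the $N\times M$ matrix with columns $|n;\xi\rangle$, so that
$\cE_M(\bU)=\|\bU A_1-A_\xi\|_2$. The matrix $G_\xi=A_\xi^\dagger A_\xi$ is $\Gamma(\xi)$ rescaled to have
unit diagonal. By Lemma \ref{gram}, both $\|G_\xi-1\|_2$ and $\|G_1-1\|_2$ are at most
$\delta'=\delta/(1-\delta)\le1/9$. Write $G_\xi=R_\xi^\dagger R_\xi$, with $R_\xi$ upper triangular with
positive diagonal. The columns of $R_\xi$ are the coordinates of the $|n;\xi\rangle$ in the basis
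$|e_m(\xi)\rangle$, so $\cE_M(\bXi(\xi))=\|R_\xi-R_1\|_2$.

We now use the usual perturbation argument for Cholesky factors (cf.\ \cite{sun}). Along a smooth path
$G=R^\dagger R$, the matrix $T=\dot RR^{-1}$ is upper triangular with real diagonal, and
$T+T^\dagger=(R^\dagger)^{-1}\dot GR^{-1}$. Hence
\begin{equation}\label{chol}
\|\dot RR^{-1}\|_2\le2^{-1/2}\|T+T^\dagger\|_2\le2^{-1/2}\|G^{-1}\|\,\|\dot G\|_2 .
\end{equation}
Integration along the segment from $G_1$ to $G_\xi$ gives
\begin{equation}\label{up}
\cE_M(\bXi(\xi))\le\frac{\sqrt{1+\delta'}}{\sqrt2\,(1-\delta')}\,\|G_\xi-G_1\|_2\le2\delta .
\end{equation}
On the other hand, for any unitary $\bU$ the matrix $Z=A_\xi-\bU A_1$ satisfies
$G_\xi-G_1=A_\xi^\dagger Z+Z^\dagger\bU A_1$. Therefore
\begin{equation}\label{low}
\|G_\xi-G_1\|_2\le2\sqrt{1+\delta'}\;\cE_M^* .
\end{equation}
Since $(1+\delta')/(1-\delta')=1/(1-2\delta)$, inequalities (\ref{up}) and (\ref{low}) prove (\ref{upper}).

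For (\ref{lower}) it is enough, by (\ref{low}), to examine the entry $(M-1,M-3)$. In $G_1$ it vanishes,
because the two states belong to different eigenvalues of $\bF$. In $\Gamma(\xi)$, as $\xi\neq1$, the sum
(\ref{lattice}) has exactly two shortest nonzero vectors $\pm z$. By parity they contribute equally. With
$n=M-3$ and $y=|z|^2/2=4M_c$, each contribution has modulus
\[
|\langle h_{n+2}|D(z)h_n\rangle|=\frac{y}{\sqrt{(n+1)(n+2)}}\,e^{-y/2}|L_n^{(2)}(y)| .
\]
The Plancherel--Rotach formula for the Laguerre polynomials \cite[Theorem 8.22.8]{szego} states that, for
$y=(4n+6)\cosh^2\phi$ and $\phi$ in a compact subset of $(0,\infty)$,
\[
e^{-y/2}|L_n^{(2)}(y)|=\frac{n^{3/4}y^{-5/4}}{2\sqrt{\pi\sinh\phi}}\;
e^{-(n+3/2)(\sinh2\phi-2\phi)}\,\big(1+O(1/n)\big).
\]
The exponent here is $-\Phi_{M-3/2}=-\Phi_M+O(1)$, so the two vectors contribute at least
$cN^{-1/2}e^{-\Phi_M}$. All other nonzero vectors have $|z_{ab}|^2\ge8M_c\min(4,\mu^{-4})$, and by
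(\ref{disp}) their total contribution is $O(e^{-\Phi_M-cN})$. Passing from $\Gamma(\xi)$ to $G_\xi$
multiplies the entry by $1+o(1)$.
\end{proof}

By (\ref{Phi}), $\Phi_M\ge\frac43(M_c-M)^{3/2}M_c^{-1/2}$. The error is thus below any prescribed power of
$1/N$ as soon as
\begin{equation}\label{range}
M\le M_c-CN^{1/3}(\ln N)^{2/3},
\end{equation}
with $C$ depending only on that power.

\subsection{Above the threshold: no unitary succeeds}

Past $M_c$ the translates of the disc overlap, and the best possible error is determined by the geometry
of the overlaps. Let $\mathcal D$ be the disc of area $\nu$ centered at the origin. For $w\in\mathcal D$, let
$m(w)\ge1$ be the number of integer pairs $(a,b)$ such that $w+(a/\xi,b\xi)\in\mathcal D$.

\begin{theorem}\label{above}
If $\xi$ is fixed and $M/N\to\nu$ with $0<\nu<\pi/4$, then
\[
\lim_{N\to\infty}\frac{(\cE_M^*)^2}{M}=\frac2\nu\int_{\mathcal D}\Big(1-\frac1{\sqrt{m(w)}}\Big)\,d^2w .
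\]
The limit is positive if and only if $\nu>\pi\mu^2/4$.
\end{theorem}

The proof is in Appendix \ref{appB}. Since $\cE_M^*$ does not decrease with $M$, for $\xi\ne1$ the mean
square error per level stays bounded away from zero at every fraction larger than $\pi\mu^2/4$. The
threshold is therefore a property of the discrete oscillator states themselves, and not of the
operator (\ref{Xi}).

\section{Actual squeezing}

\subsection{The squeezing conjecture}

We turn to the dispersion of arbitrary superpositions. The conjecture of \cite{ruzzi} is that all states
in the span of the lower levels are squeezed. They are in fact squeezed monotonically and at the
continuum rate, whether or not they are centered.

\begin{theorem}\label{conj}
There is an absolute constant $C_0$ with the following property. If $M+4<M_c$ and
$\eta=C_0N^5e^{-\Phi_{M+4}}<1$, then for every unit vector $\psi\in\mathcal V_M$ and every $\zeta\in[\mu,1/\mu]$
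\[
\left|\frac{d\ln\sigma(\bXi(\zeta)\psi)}{d\ln\zeta}-2\right|\le\eta .
\]
In particular the dispersion increases strictly with $\zeta$, and $\sigma(\bXi(\xi)\psi)/\sigma(\psi)$ lies
between $\xi^{2-\eta}$ and $\xi^{2+\eta}$. The same holds for Ruzzi's map $|n;1\rangle\mapsto|n;\zeta\rangle$,
$n<M$.
\end{theorem}

The hypothesis holds in a range of the form (\ref{range}). By (\ref{cov}), the dispersion in the Fourier
representation obeys the same law with $2$ replaced by $-2$.

For the proof, we call a Schwartz function $g$ \emph{$(A,\beta)$-confined} if both $|g(x)|$ and $|\hat g(x)|$
are at most $Ae^{-\beta x^2/2}$ for all $x$. The following comparison of moments is proved in Appendix \ref{appA}.

\begin{lemma}\label{alias}
Let $r\in\{0,1,2\}$, $0<\beta\le1$ and $e^{-\beta L^2/4}\le1/2$. If $g,g'$ are Schwartz functions and
both $g$ and $x^rg'$ are $(A,\beta)$-confined, then, with an absolute constant $C$,
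\[
\big|\langle\Pi g|\bX^r|\Pi g'\rangle-\langle g|x^rg'\rangle\big|\le CA^2\beta^{-1/2}e^{-\beta L^2/4}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{conj}]
All constants in this proof are absolute. Take $\theta$ and $\tau$ from (\ref{Mc}) with $M+4$ in place of
$M$, and put $\omega=Ne^{-\Phi_{M+4}}$. By choosing $C_0$ large we may assume that $\omega N^4$ is as small
as we need. In particular $\Phi_{M+4}>2$, so $\tau^{-1}\le M_c^{1/3}\le\mu^2N$.

By (\ref{tail}), for a unit vector $f\in\cH_{M+4}$ the function $S_\zeta f$ is confined with
$\beta=\tau\mu^2$ and $A^2=\mu^{-1}(4\pi\theta)^{-1/2}e^{2(M+4)\theta}$. As $\beta L^2/4=2M_c\tau$, the bound
of Lemma \ref{alias} is at most $C\mu^{-2}\tau^{-1}e^{-\Phi_{M+4}}\le C\omega$. Define
\[
B_r(f,f')=\zeta^{-r}\Big(\langle\Pi S_\zeta f|\bX^r|\Pi S_\zeta f'\rangle-\langle S_\zeta f|x^rS_\zeta f'\rangle\Big).
\]
We have $x^rS_\zeta=\zeta^rS_\zeta x^r$, and $x^r$ maps $\cH_{M+2}$ into $\cH_{M+4}$ with norm at most
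$CN^{r/2}$. Hence $|B_r|\le C\omega N^{r/2}$ on unit vectors of $\cH_{M+2}$.

Let a dot denote the derivative in $t=\ln\zeta$. Then $\dot S_\zeta=S_\zeta\Lambda$, where
$\Lambda=-x\partial_x-\frac12$ is quadratic in the ladder operators and maps $\cH_M$ into $\cH_{M+2}$ with
norm at most $CN$. Thus, on unit vectors of $\cH_M$,
\[
|\dot B_r(f,f')|=|-rB_r(f,f')+B_r(\Lambda f,f')+B_r(f,\Lambda f')|\le C\omega N^{1+r/2}.
\]
For $r=0$ these bounds give $\|\Gamma-1\|\le C\omega$ and
$\|\dot\Gamma\|_2\le\sqrt M\,\|\dot\Gamma\|\le C\omega N^{3/2}$.

Write $\Gamma(\zeta)=R^\dagger R$, with $R$ triangular as before. Then $\bXi(\zeta)\psi=\Pi S_\zeta f_t$, where
the Hermite coefficients of $f_t\in\cH_M$ are obtained by applying $R^{-1}$ to the fixed unit vector with
entries $\langle e_n(1)|\psi\rangle$. By (\ref{chol}),
\[
\|f_t\|=1+O(\omega),\qquad\|\dot f_t\|\le C\omega N^{3/2}.
\]
For Ruzzi's map and $\psi=\sum\varphi_n|n;1\rangle$ we have instead $f_t=\sum\varphi_n\Gamma_{nn}^{-1/2}h_n$,
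which obeys the same two estimates. In both cases the rescaled moments
\[
m_r=\zeta^{-r}\langle\Pi S_\zeta f_t|\bX^r|\Pi S_\zeta f_t\rangle=\langle f_t|x^rf_t\rangle+B_r(f_t,f_t)
\]
satisfy $m_0=1+O(\omega)$, $|m_r|\le CN^{r/2}$ and $|\dot m_r|\le C\omega N^{(3+r)/2}$. Consequently
$v=\epsilon^2\zeta^{-2}\sigma=m_2/m_0-(m_1/m_0)^2$ has $|\dot v|\le C\omega N^{5/2}$.

Moreover, $v$ differs by $O(\omega N)$ from the position variance of the normalized $f_t$. Since
$\langle p^2\rangle\le2M$ on $\cH_M$, the uncertainty relation bounds that variance below by $1/(8M)$. So
$v\ge1/(16N)$, and $|d\ln\sigma/dt-2|=|\dot v/v|\le C\omega N^{7/2}\le\eta$.
\end{proof}

\subsection{The largest subspace that can be squeezed}

It was also suggested in \cite{ruzzi} that a unitary might squeeze every state. This is not possible, and
the size of the obstruction is easily found.

\begin{theorem}\label{nogo}
Let $\bU$ be unitary and let $\mathcal W$ be a subspace. Suppose that $\sigma(\bU\psi)\le\mu^2\sigma(\psi)$ for
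all states of $\mathcal W$, or that $\sigma(\bU\psi)\ge\mu^{-2}\sigma(\psi)$ for all states of $\mathcal W$. Then
$\dim\mathcal W\le1+\mu(N-1)$.
\end{theorem}

\begin{proof}
Every state has $\sigma\le(N-1)^2/4$. So on one of the spaces $\bU\mathcal W$ and $\mathcal W$, which we call
$\mathcal W'$, the largest dispersion $\sigma_0$ is at most $\mu^2(N-1)^2/4$. By the Toeplitz--Hausdorff theorem,
the pairs $(a,b)=(\langle\bQ\rangle,\langle\bQ^2\rangle)$ of states of $\mathcal W'$ form a compact convex set.
Let $(a_0,b_0)$ maximize $b-a^2$ on it. Differentiating along segments issuing from this point gives
$b-2a_0a\le b_0-2a_0^2$ on the whole set, that is,
\[
\langle(\bQ-a_0)^2\rangle\le\sigma_0\quad\text{for every state of }\mathcal W'.
\]
Hence no state of $\mathcal W'$ vanishes at all the labels with $|j-a_0|\le\sqrt{\sigma_0}$. There are at most
$1+2\sqrt{\sigma_0}$ such labels, and this bounds the dimension.
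\end{proof}

The fraction $\mu$ is larger than the fraction $\pi\mu^2/4$ filled by the oscillator levels. It can
nevertheless be approached, with the shape of the wave function preserved and both representations
correctly rescaled. Let $\bar\bX=\bF^\dagger\bX\bF$. For a positive integer $J$ put $\lambda=\xi^{1/J}$, choose
real $s_1,s_2$ with $|s_1|=|s_2|$ and $s_1s_2=\lambda-1$, and define
\begin{equation}\label{circuit}
\bU_J=\Big(e^{-is_2\bX^2/(2\lambda)}\,e^{-is_1\bar\bX^2/2}\,e^{is_2\bX^2/2}\,e^{is_1\bar\bX^2/(2\lambda)}\Big)^J .
\end{equation}
A single block is a known factorization of squeezing into four quadratic phases \cite{macridin23,lu}. What
we add is that a number of blocks independent of $N$ approaches both optimal fractions at once.

\begin{theorem}\label{full}
Fix $\xi>0$, $0<\nu<\pi\mu^2/4$ and $\kappa<\mu$. There are $J$ and $c>0$ such that, for all large $N$, some
space $\cH$ of Schwartz functions has the following properties. Its dimension is at least $\kappa N$, and it
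contains $h_n$ for all $n<\nu N$. Uniformly over unit vectors $f\in\cH$, the vector $\psi=\Pi f$ has norm
$1+O(e^{-cN})$ and
\begin{gather*}
\|\bU_J\psi-\Pi S_\xi f\|=O(e^{-cN}),\\
\frac{\sigma(\bU_J\psi)}{\sigma(\psi)}=\xi^2+O(e^{-cN}),\qquad
\frac{\sigma(\bF\bU_J\psi)}{\sigma(\bF\psi)}=\xi^{-2}+O(e^{-cN}).
\end{gather*}
\end{theorem}

The proof is in Appendix \ref{appC}. The operator $\bU_J$ consists of $4J$ Fourier transforms and $4J$
diagonal quadratic phases. When $N$ is a power of two, it is thus a circuit of $O(\log^2N)$ one- and
two-qubit gates.

\section{Final remarks}

The results fit into one picture. The grid represents a phase space square of side $L$, and each state
takes up an area $2\pi$, a counting principle that goes back in rigorous form to Landau and Pollak
\cite{landau}. The points that remain in the square after squeezing form a rectangle, which holds $\mu N$
states. The oscillator levels fill the largest centered disc in that rectangle, which holds $\pi\mu^2N/4$
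states. We have shown that both numbers are attained to leading order and that no unitary exceeds them,
even one with no classical counterpart. In grid terms, squeezing $M$ levels with vanishing error requires
$N=(4/\pi+o(1))M/\mu^2$ points, and this many suffice.

The two operators serve different purposes. The operator $\bXi(\xi)$ has the optimal error exponent, but we
claim neither a group law in $\xi$ nor a short circuit for it. The operator $\bU_J$ is a short circuit and
works on a larger subspace, but we have not optimized its exponent. Theorems \ref{complete} and \ref{nogo}
hold in every dimension, and the bounds (\ref{upper}) are explicit. Theorem \ref{conj}, by contrast, replaces
the numerical cutoff of \cite{ruzzi} by an analytic one with an unoptimized constant, and says nothing about
dimensions as small as the case $N=13$ tabulated there.

\appendix

\section{Moments on the grid}\label{appA}

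We prove Lemma \ref{alias}. Put $g_r=x^rg'$ and $q=e^{-\beta L^2/4}$. We shall use
$\sum_{a\neq0}q^{a^2}\le4q$ and the bound
$\epsilon\sum_ke^{-\beta(k\epsilon-x)^2}\le\epsilon+\sqrt{\pi/\beta}\le C\beta^{-1/2}$, valid for all real $x$.
By definition,
\[
\langle\Pi g|\bX^r|\Pi g'\rangle=\epsilon\sum_{k\equiv k'\ (\mathrm{mod}\ N)}
\overline{g(k\epsilon)}\,(\epsilon[k'])^r\,g'(k'\epsilon).
\]
Since $|[k']|\le|k'|$, each summand has modulus at most $A^2e^{-\beta\epsilon^2(k^2+k'^2)/2}$. For $k'=k+aN$,
\[
\epsilon^2(k^2+k'^2)/2=(k\epsilon+aL/2)^2+a^2L^2/4,
\]
so the terms with $a\ne0$ contribute at most $CA^2\beta^{-1/2}q$.

In the terms with $k'=k$ we replace $[k]$ by $k$. This affects only $|k|\ge N/2$, where
$k^2\epsilon^2\ge L^2/4+(|k|\epsilon-L/2)^2$, so it costs at most $CA^2\beta^{-1/2}q$ again. By the Poisson and
Plancherel formulas, what remains is
\[
\epsilon\sum_k\overline{g(k\epsilon)}\,g_r(k\epsilon)=\sum_b\int\overline{\hat g(p)}\,\hat g_r(p-bL)\,dp .
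\]
The term $b=0$ is $\langle g|x^rg'\rangle$. Each other term has modulus at most $A^2\sqrt{\pi/\beta}\,q^{b^2}$.
This proves the lemma.

\section{The error above the threshold}\label{appB}

We prove Theorem \ref{above} by the method of moments, as in limit theorems of Szeg\H{o} type.

\emph{Moments of the overlap matrix.} For $\ell=(a,b)$ put $W_\ell=(-1)^{Nab}D(z_{ab})$ and
$d_\ell=(a/\xi,b\xi)$. The operator $W_\ell$ is conjugate by $S_\xi$ to $g\mapsto e^{ibLx}g(x-aL)$, so
$W_\ell W_{\ell'}=W_{\ell+\ell'}$. By (\ref{disp}) with $\theta=1$, there is $\ell_0$, independent of $N$, such that
the terms of (\ref{lattice}) with $|\ell|>\ell_0$ have an exponentially small sum. We take $\ell_0$ large enough
to include every pair counted by $m(w)$. In particular, $\Gamma=\Gamma(\xi)$ has norm bounded uniformly in $N$.

The coherent states $|w\rangle=D(Lw)h_0$ give the trace formula $\tr B=N\int\langle w|B|w\rangle\,d^2w$. The level
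distribution of $|w\rangle$ is Poisson with mean $\pi N|w|^2$. So if $\chi$ is the indicator of $\mathcal D$, then
$\|P_M|w\rangle-\chi(w)|w\rangle\|\to0$ off the boundary of $\mathcal D$. Also, $W_\ell|w\rangle$ equals
$|w+d_\ell\rangle$ up to a phase. Hence, for almost every $w$,
\[
\langle w|P_MW_{\ell_k}P_M\cdots W_{\ell_1}P_M|w\rangle
=\langle w|W_{\ell_1+\dots+\ell_k}|w\rangle\;\chi(w)\prod_{j=1}^k\chi(w+d_{\ell_1+\dots+\ell_j})+o(1).
\]
The first factor on the right equals $1$ if $\ell_1+\dots+\ell_k=0$, and tends to $0$ otherwise. By Chernoff's
bound, the left side has modulus at most
\[
\|P_M|w\rangle\|^2\le\min\big(1,e^{M-(1-1/e)\pi N|w|^2}\big)\le e^{1-|w|^2},
\]
so dominated convergence applies. When we sum over the $\ell_j$, each of the $k-1$ intermediate partial sums
ranges freely over $m(w)$ values. Thus
\[
\frac1M\tr\Gamma^k\to\frac1\nu\int_{\mathcal D}m(w)^{k-1}\,d^2w\qquad(k\ge1).
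\]
On a bounded interval $[0,C]$ the square root is a uniform limit of polynomials without constant term.
Therefore $M^{-1}\tr\sqrt\Gamma\to\nu^{-1}\int_{\mathcal D}m^{-1/2}\,d^2w$, while $M^{-1}\tr\Gamma\to1$.

\emph{Normalization.} We have $\langle h_n|D(z)h_n\rangle=e^{-y/2}L_n(y)$ with $y=|z|^2/2$. The standard estimates
for Laguerre functions \cite[Lemma 1.5.3]{thangavelu} give $e^{-y/2}|L_n(y)|\le Cy^{-1/4}$ for all $n\ge0$ and
$y>0$. The finitely many terms with $0<|\ell|\le\ell_0$ have $y\ge4M_c$, so $\Gamma_{nn}\to1$ uniformly in $n<M$.
Hence $A_\xi$ differs by $o(1)$ in operator norm from the matrix $\tilde A$ with columns $\Pi S_\xi h_n$.

\emph{Minimization.} Since $\nu<\pi/4$, Lemma \ref{gram} applied with $\xi=1$ shows that $A_1$ differs by $o(1)$ in
operator norm from an isometry $V_1$. As $\bU$ runs over the unitaries, $V=\bU V_1$ runs over all $N\times M$
isometries. So $\cE^*_M=\min_V\|V-\tilde A\|_2+o(\sqrt M)$. By the singular value decomposition,
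\[
\min_V\|V-\tilde A\|_2^2=M+\tr\Gamma-2\tr\sqrt\Gamma ,
\]
which gives the stated limit. It is positive exactly when $m\ge2$ on a set of positive area, that is, when the
shortest translation $\mu$ is smaller than the diameter $2\sqrt{\nu/\pi}$ of $\mathcal D$.

\section{Filling the rectangle}\label{appC}

We prove Theorem \ref{full}. Constants may depend on $\xi$, $\nu$ and $\kappa$.

\emph{The subspace.} Let $\mathcal C=(-\frac12,\frac12)^2$. The points of $\mathcal C$ which $\diag(\xi,1/\xi)$ maps into
$\mathcal C$ form an open centered rectangle with sides $1$ and $\mu$. It contains a closed centered disc of area
greater than $\nu$. By Vitali's covering theorem we can add finitely many closed discs in the rectangle, all the
discs being disjoint, so that the total area exceeds $\kappa$. Let $w_i$ be their centers and $\rho_i$ their radii,
and put
\[
M_i=\lfloor\pi\rho_i^2N\rfloor,\qquad\mathcal K_i=D(Lw_i)\cH_{M_i},\qquad\cH=\sum_iD(Lw_i)\cH_{M_i-2}.
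\]
For $r\le2$, the operators $x^r$ and $p^r$ map the $i$th summand of $\cH$ into $\mathcal K_i$ with norm $O(N)$.

\emph{A pointwise bound.} Let $\mathcal G$ be a Gaussian unitary which implements a fixed matrix
$\mathsf g\in SL(2,\mathbb R)$, and let $f\in\mathcal K_i$ be a unit vector. By the Iwasawa decomposition, $\mathcal G$ is
a phase space rotation, followed by some $S_\gamma$, followed by multiplication by a quadratic phase. Rotations
preserve $\cH_{M_i}$. Let $R=L\rho_i$, let $x_0$ be the first coordinate of $L\mathsf gw_i$, and put $u=(x-x_0)/\gamma$.
The image under $L\mathsf g$ of the $i$th disc projects onto the interval $|u|\le R$ of the $x$ axis. Since
$2M_i\le R^2$ and $\theta-\tau\le\theta^3/3$, inequality (\ref{tail}) gives, for every $\theta>0$,
\begin{equation}\label{point}
|\mathcal Gf(x)|^2\le C\theta^{-1/2}\exp\big[R^2\theta^3/3-\tau(u^2-R^2)\big].
\end{equation}

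\emph{Near orthogonality.} With $\theta$ small and fixed, (\ref{point}) shows that the weight of $\mathcal Gf$ in
$|u|\ge(1+s)R$ is $O(e^{-cN})$, for each fixed $s>0$. Two disjoint closed discs have disjoint projections after a
suitable rotation. So unit vectors from different $\mathcal K_i$ have overlap $O(e^{-cN})$. For large $N$ the sum
defining $\cH$ is therefore direct, and the components of a unit vector of $\cH$ have norm at most $2$. It follows
that $\dim\cH\ge\kappa N$. The centered disc ensures that $h_n\in\cH$ for $n<\nu N$.

\emph{Confinement.} Suppose that $\mathsf g$ maps all the discs into $\mathcal C$. Then $x_1=|x_0|+\gamma R$ is a fixed
multiple of $L$, smaller than $L/2$. By the Cauchy--Schwarz inequality,
\[
x^2\le(|x_0|+\gamma|u|)^2\le x_1\big(|x_0|+\gamma u^2/R\big),\qquad\text{so}\qquad
x^2-x_1^2\le\frac{x_1\gamma}{R}(u^2-R^2).
\]
For small $\beta>0$ choose $\theta$ so that $\tau=\beta x_1\gamma/R$. The exponent in (\ref{point}) is then at most
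$C\beta^3N+\beta x_1^2-\beta x^2$. The same argument applies to the Fourier transform of $\mathcal Gf$, because
$\mathcal C$ is invariant under a quarter turn. Since $L^2/4-x_1^2\ge cN$, for every sufficiently small fixed $\beta$
the function $\mathcal Gf$ is $(A,\beta)$-confined with
\begin{equation}\label{conf}
A^2e^{-\beta L^2/4}=O(e^{-cN}).
\end{equation}
Summing over components, we obtain the same for $\mathcal Gf$, $\mathcal Gx^rf$ and $\mathcal Gp^rf$, for all unit
$f\in\cH$ and $r\le2$. One pair $(A,\beta)$ serves for any fixed finite set of such $\mathcal G$.

\emph{The circuit.} The operators $e^{isx^2/2}$ and $e^{-isp^2/2}$ implement the shears $(x,p)\mapsto(x,p+sx)$ and
$(x,p)\mapsto(x+sp,p)$. For $\lambda=1+s_1s_2$,
\[
\begin{pmatrix}1&0\\-s_2/\lambda&1\end{pmatrix}
\begin{pmatrix}1&s_1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\s_2&1\end{pmatrix}
\begin{pmatrix}1&-s_1/\lambda\\0&1\end{pmatrix}
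=\begin{pmatrix}\lambda&0\\0&1/\lambda\end{pmatrix}.
\]
The continuum version of one block of (\ref{circuit}) lies in the metaplectic group, so it equals $\pm S_\lambda$.
The sign is $+$ by continuity from $s_1=s_2=0$. The continuum version of $\bU_J$ is thus $S_\xi$.

Each partial product of the $4J$ shears is within $O(J^{-1/2})$ of a matrix $\diag(\xi^t,\xi^{-t})$ with
$0\le t\le1$. These diagonal matrices map the discs into one compact subset of $\mathcal C$. We can therefore fix
$J$ so that every partial product maps the discs into $\mathcal C$. Then every intermediate function $g$ in the
continuum evolution of a unit vector $f\in\cH$ is confined as in (\ref{conf}). For such $g$ and any real $s$,
\[
\big\|e^{is\bX^2}\Pi g-\Pi e^{isx^2}g\big\|\le2\sqrt\epsilon\sum_{|k|\ge N/2}|g(k\epsilon)|
\le CA(\epsilon\beta)^{-1/2}e^{-\beta L^2/8}=O(e^{-cN}).
\]
As $\bF\Pi g=\Pi\hat g$, the same holds with $\bar\bX$ and $p$ in place of $\bX$ and $x$. All the factors are
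unitary, so the $4J$ errors add, and $\|\bU_J\Pi f-\Pi S_\xi f\|=O(e^{-cN})$.

\emph{The dispersions.} Apply Lemma \ref{alias} with $g=g'$ equal in turn to $f$, to $S_\xi f$ and to their Fourier
transforms. By (\ref{conf}), the moments of order $0$, $1$ and $2$ on the grid agree with those on the line up to
$O(e^{-cN})$. In particular $\|\Pi f\|=1+O(e^{-cN})$. Since $\|\bX\|\le L/2$, the agreement persists when
$\Pi S_\xi f$ is replaced by $\bU_J\Pi f$. On the line, $S_\xi$ multiplies the position and momentum variances by
$\xi^2$ and $\xi^{-2}$ exactly. Both variances of $f$ are $O(N)$, so by the uncertainty relation both are at least
$c/N$. The relative errors are therefore exponentially small as well, which completes the proof.

\end{document}
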